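# Analytic Columbia plot of $N_f=2+1$ QCD in soft-wall holographic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quark mass dependence of the chiral phase transition in soft-wall AdS/QCD, known so far from numerical scans, is derived analytically for general dilaton, bulk mass and anomaly profiles. We prove that a nonzero determinant interaction always produces a first order region around the three-flavor chiral limit. For a sufficiently weak determinant interaction we determine the order of the transition in the whole $m_l$–$m_s$ plane. The first order region is bounded by a single critical line. After rescaling, this line tends to an explicit algebraic curve that is independent of all three profiles. On this curve the tricritical strange mass is $(11+\sqrt{13})/2$ times the three-flavor critical mass. The critical temperature has its only minimum exactly at $m_l=m_s$, as a consequence of flavor symmetry, and the universality class does not change there.

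**Keywords:** chiral phase transition, Columbia plot, axial anomaly, soft-wall AdS/QCD

## 1 Introduction

Chiral symmetry is spontaneously broken in the QCD vacuum and restored at high temperature. The order of the transition depends on the light and strange quark masses $m_l$ and $m_s$, and this dependence is summarized in the Columbia plot [1, 2]. In the conventional picture, the axial anomaly generates a first order region at small masses. Its boundary is a $Z(2)$ critical line, which meets the axis $m_l=0$ at a tricritical point [3]. Recent lattice studies find no such region at accessible masses [4], which has led to the proposal that the anomalous cubic coupling is weak near the transition [5].

The soft-wall model [6] offers a holographic approach to this problem, and a modified version describes chiral symmetry breaking and restoration [7]. Li and Huang [8] solved it numerically with $2+1$ flavors and found the conventional picture. They also noticed that the temperature along the critical line turns around at $m_l=m_s$, and suggested that this might signal two universality classes. Chen, He, Huang and Li [9] then located the tricritical point and obtained mean-field exponents, numerically and by expansions around the critical solutions. Related diagrams appear in [10, 11]. Most recently, Liu, Wu and Fang allowed the anomaly coupling to depend on the holographic coordinate [12] or on an additional field [13], and reported no first order region in some cases.

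Each of these diagrams comes from a scan at particular parameter values. A scan cannot exclude small or distant first order regions, and it does not show which features belong to the chosen background. In this work we derive the phase diagram from the bulk equations. Theorem 1 holds at finite anomaly strength, including the couplings of [8] and all the profiles of [12]. Theorem 2 gives the complete diagram for weak anomaly.

Several ingredients are known. The Landau potential that emerges is that of [1], whose analysis on the flavor-symmetric line is standard (see, e.g., [14]). The tricritical power $5/2$ [3] and the slope $-2$ at the symmetric point [15] are also known. We use the Brezis–Oswald inequality [16] and Lyapunov–Schmidt reduction [17]. To our knowledge, the new results are the control of the bulk problem at all masses, the closed form of the entire critical line, and its independence of the background.

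The paper is organized as follows. Sec. 2 introduces the model and establishes a uniqueness criterion for its equilibrium states. Sec. 3 derives the phase diagram and compares it with published numerical results. Sec. 4 contains a short discussion.

## 2 Soft-wall model with general profiles

### 2.1 Background

As in [8], we use the AdS-Schwarzschild metric without back-reaction and take the scalar matrix to be real and diagonal. We write
$$r=z/z_h,\qquad f=1-r^4,\qquad T=1/(\pi z_h).$$
After a rescaling of the three diagonal fields, the free energy is proportional to
$$\int_0^{z_h}\frac{dz}{z^5}\,e^{-\Phi}\Big[\tfrac12\sum_{i=u,d,s}\big(z^2f\,(\partial_z\phi_i)^2+M^2\phi_i^2\big)+U\Big],\qquad U=\tfrac14\sum_i\phi_i^4-\kappa\,\phi_u\phi_d\phi_s. \tag{2.1}$$
Throughout, $\Phi$, $M^2$ and $\kappa$ are real analytic functions of $z\ge0$ with
$$\Phi=O(z^2),\qquad M^2=-3+O(z^2),\qquad \kappa\ge0,\quad\kappa\not\equiv0,\quad\kappa(0)^2<\tfrac92 .$$

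The model of [8] has $\phi_i=2\sqrt{v_4}\,\chi_i$, $M^2=-3$ and $\kappa=-3v_3/(2\sqrt{v_4})$, so that $\kappa^2=81/32$. Its dilaton is
$$\Phi=-\mu_1^2z^2+(\mu_0^2+\mu_1^2)z^2\tanh(\mu_2^2z^2),\qquad(\mu_0,\mu_1,\mu_2)=(0.43,\,0.83,\,0.176)\ {\rm GeV}. \tag{2.2}$$
The models of [12] also belong to our class, with $\kappa(0)=0$.

Put $D=z\partial_z$ and $\psi=D\Phi$, and let $j,j'$ denote the two flavors other than $i$. The equations of motion are
$$A\phi_i+\phi_i^3=\kappa\,\phi_j\phi_{j'},\qquad A=-fD^2+(4+f\psi)D+M^2. \tag{2.3}$$
The operator $A$ is symmetric for $\langle\alpha,\beta\rangle=\int_0^1dr\,r^{-5}e^{-\Phi}\alpha\beta$. Operator inequalities and $\|\cdot\|$ refer to this product.

The identity $\int r^{-5}\alpha^2dr=\frac12\int fr^{-4}\alpha\alpha'\,dr$ and the Cauchy–Schwarz inequality give the Hardy inequality
$$\int_0^1fr^{-3}\alpha'^2\,dr\ \ge\ 4\int_0^1r^{-5}\alpha^2\,dr. \tag{2.4}$$
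Conjugation by $e^{\Phi/2}$ replaces the dilaton by a potential of order $z^2$. Hence the spectrum of $A$ below $1$ is discrete. Its lowest point $\lambda(T)$ is continuous in $T$, and $\lambda\ge1-o(1)$ as $T\to\infty$.

Theorem 2 will assume that the model without anomaly has an ordinary second order transition:

**(H)** In a range $T\ge T_1>0$, the function $\lambda$ has exactly one zero $T_0>T_1$, and $\lambda'(T_0)>0$.

This holds for the dilaton (2.2), with $1/(\pi T_1)=2.5\ {\rm GeV}^{-1}$, i.e. $T_1\approx127$ MeV. To see it, use $\tanh v\le v$ and $\operatorname{sech}v\le1$ to get
$$\frac{d\psi}{d(z^2)}\le-2\mu_1^2+8(\mu_0^2+\mu_1^2)\mu_2^2z^2<0\qquad(z\le2.5\ {\rm GeV}^{-1}).$$
A positive zero mode $e_0$ has $De_0>0$, because its flux $r^{-3}fe^{-\Phi}e_0'$ decreases in $r$ and vanishes at the horizon. So at any zero of $\lambda$ in this range,
$$d\lambda/d\ln z_h=\langle e_0,\,f\,(D\psi)\,De_0\rangle<0 .$$
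It remains to show that $\lambda(T_1)<0$. Integrating the bound on $\psi$ gives $-\psi\ge8.6r^2-4.3r^4$ at $T_1$. For the trial function with $D\alpha/\alpha=3/(1+r^2)^2$,
$$\frac{A\alpha}{\alpha}=-\frac{3(1-r^2)}{(1+r^2)^3}\big[-\psi(1+r^2)^2-8r^2-5r^4\big].$$
The bracket is at least $r^2(0.6+7.9r^2-4.3r^6)>0$, which proves (H).

### 2.2 Boundary condition and equilibrium solutions

Near the boundary,
$$\phi_i=P_i+O(z^3\ln z),\qquad P_i=m_iz+\kappa(0)\,m_jm_{j'}z^2 .$$
Here $m_i\ge0$ is the quark mass times a fixed constant ($2\sqrt{v_4}\,\zeta$ in [8]), and the coefficient of $z^3$ gives the condensate. Masses and condensates determine the solution, so distinct solutions with the same masses differ in some condensate.

Write $\phi_i=P_i+\eta_i$, with $\eta_i$ in the space $\mathcal H$ defined by
$$\|\eta\|_{\mathcal H}^2=\int_0^1(fr^{-3}\eta'^2+r^{-5}\eta^2)\,dr .$$
The substitution $r^{-2}=\cosh2\varrho$ identifies $\mathcal H$ with the radial Sobolev space of a hyperbolic plane centered at the horizon. Therefore solutions with $\eta_i\in\mathcal H$ are regular at the horizon, and $\mathcal H$ embeds compactly in $L^n$ for $2<n<\infty$.

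Up to a constant, the renormalized form of (2.1) is
$$\mathcal F=\sum_i\Big[\langle R_i,\eta_i\rangle+\tfrac12\langle\eta_i,A\eta_i\rangle\Big]+\big\langle1,\,U(P+\eta)-U(P)-\eta\cdot\nabla U(P)\big\rangle, \tag{2.5}$$
where $R_i=AP_i+P_i^3-\kappa P_jP_{j'}=O(r^3)$. An *equilibrium* is a global minimizer of $\mathcal F$. We need three properties.

**(E1)** *Equilibria exist. If the parameters converge, the corresponding equilibria have a subsequence converging in $\mathcal H$ to an equilibrium. The limit $z_h\to0$ is allowed.*

Set aside a small multiple of $\|\eta\|_{\mathcal H}^2$, and use (2.4) and $|\eta_u\eta_d\eta_s|\le\frac13\sum|\eta_i|^3$. Near the boundary, the nonlinear part of the remaining density is bounded below by
$$\sum_i\big(\tfrac12\eta_i^2-\tfrac13\kappa(0)|\eta_i|^3+\tfrac14\eta_i^4\big),$$
up to arbitrarily small changes in the coefficients. This is positive because $\kappa(0)^2<9/2$. Away from the boundary the quartic term dominates. Thus $\mathcal F\ge c\|\eta\|_{\mathcal H}^2-C$, locally uniformly in the parameters. Since $\mathcal F$ is the sum of an equivalent squared norm and weakly continuous terms, (E1) follows.

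At zero masses and high $T$ the near-boundary estimate holds for all $r$, so the only equilibrium is $\phi=0$.

**(E2)** *Each $\phi_i$ can be taken strictly positive or identically zero, and $A+\phi_i^2\ge0$.*

Replacing $\phi_i$ by $|\phi_i|$ does not raise $\mathcal F$, and the strong maximum principle then applies. If $\phi_i>0$, it is a positive supersolution of $A+\phi_i^2$. If $\phi_i\equiv0$, the inequality is that of the second variation. We always choose this nonnegative representative, and uniqueness refers to it.

**(E3)** *Flavors of equal mass have equal fields.*

For $m_u=m_d$, the difference $\delta=\phi_u-\phi_d\in\mathcal H$ satisfies
$$(A+\phi_u^2+\phi_u\phi_d+\phi_d^2+\kappa\phi_s)\,\delta=0 .$$
By (E2), $\phi_u\delta=\phi_d\delta=0$, and so $\delta=0$.

We write $\phi_l=\phi_u=\phi_d$ when $m_u=m_d=m_l$. The argument for (E2) also gives
$$A+\phi_l^2-\kappa\phi_s\ge0. \tag{2.6}$$

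### 2.3 A criterion for uniqueness

For positive functions $\alpha,\beta$, integration by parts gives the inequality of [16],
$$\Big\langle\frac{A\alpha}{\alpha}-\frac{A\beta}{\beta},\,(\alpha^2-\beta^2)_+\Big\rangle=\int_{\alpha>\beta}dr\,\frac{fe^{-\Phi}}{r^3}(\alpha^2+\beta^2)\Big(\frac{\alpha'}{\alpha}-\frac{\beta'}{\beta}\Big)^2\ge0, \tag{2.7}$$
provided the term at $r=0$ vanishes. It allows one solution to control a whole quadrant of masses.

**Lemma 1.** *Let $(\bar\phi_l,\bar\phi_s)$ be a nonnegative solution at temperature $T$ and masses $(\bar m_l,\bar m_s)$, and suppose that*
$$A+3\bar\phi_s^2-3\kappa^2>0. \tag{2.8}$$
*Then for all $m_l\ge\bar m_l$ and $m_s\ge\bar m_s$ the equilibrium at $T$ is unique. If $m_l>0$, it is analytic in the temperature near $T$.*

*Proof.* Let $\phi$ be an equilibrium, and put $\Delta=(\bar\phi_l^2-\phi_l^2)_+$ and $\delta=(\bar\phi_s-\phi_s)_+$. Since $\bar P\le P$, we have $\delta\in\mathcal H$ and $\Delta=O(r^4\ln r)$.

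Apply (2.7) to $\bar\phi_l$ and $\phi_l$. The boundary term is absent if $\bar m_l<m_l$, and is $O(r\ln r)$ otherwise. The light equation then gives
$$\|\Delta\|^2\le\langle\kappa\delta,\Delta\rangle,\qquad\text{hence}\qquad\|\Delta\|\le\|\kappa\delta\| .$$
This is trivial if $\bar\phi_l\equiv0$. If $\phi_l\equiv0$, it follows by testing (2.6) with $\bar\phi_l$.

Testing the difference of the strange equations with $\delta$ gives
$$\langle\delta,(A+\bar\phi_s^2+\bar\phi_s\phi_s+\phi_s^2)\delta\rangle\le\langle\kappa\Delta,\delta\rangle\le\|\kappa\delta\|^2 .$$
The operator on the left is at least $\frac13(A+3\bar\phi_s^2)+\frac23(A+\phi_s^2)$. By (E2) and (2.8), $\delta=0$, and then $\Delta=0$.

Every equilibrium therefore dominates $\bar\phi$ and itself satisfies (2.8). Any two equilibria then dominate each other, so they coincide.

The second variation in the direction $(\alpha,\alpha,\beta)$ is
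$$2\langle\alpha,(A+\phi_l^2-\kappa\phi_s)\alpha\rangle+\|2\phi_l\alpha-\kappa\beta\|^2+\langle\beta,(A+3\phi_s^2-\kappa^2)\beta\rangle .$$
It is strictly positive when $\phi_l>0$. Being a compact perturbation of a coercive form, it is invertible. The implicit function theorem and (E1) give analyticity. ∎

## 3 Order of the transition and phase diagram in the mass plane

### 3.1 Small and large masses at finite anomaly strength

**Theorem 1.**

*(a) Suppose that the massless model breaks chiral symmetry at some temperature, in the sense that $\min\mathcal F<0$. This holds whenever $\lambda(T)\le0$. Then there is a first order transition for all sufficiently small $m_u,m_d,m_s\ge0$.*

*(b) Suppose that $M^2=-3$ and that $\kappa$ is constant with $\kappa^2<3$. Fix any $T_1>0$. For sufficiently large $m_u=m_d=m_s$, the equilibrium is unique and analytic for all $T\ge T_1$.*

*Proof of (a).* First set the masses to zero. If $\lambda(T)\le0$, with positive normalized ground state $e$, then
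$$\mathcal F(te,te,te)=\tfrac32\lambda t^2-t^3\langle\kappa e,e^2\rangle+O(t^4)<0$$
for small $t>0$. Let $T_*$ be the supremum of the temperatures with $\min\mathcal F<0$. It is finite, and by continuity $\min\mathcal F=0$ for $T\ge T_*$. Hence $\lambda>0$ for $T\ge T_*$.

Choose $T_-$ just below $T_*$ with $\min\mathcal F<0$, and $T_+$ so high that zero is the only equilibrium. Then $\lambda>0$ on $I=[T_-,T_+]$. So there is a ball $\|\eta\|_{\mathcal H}\le\delta_0$ on which $\mathcal F\ge c\|\eta\|_{\mathcal H}^2$ for all $T\in I$.

No equilibrium lies on the boundary of this ball. All equilibria are outside it at $T_-$ and inside it at $T_+$. By (E1), these three statements remain true at small masses. The temperatures with an inner equilibrium and those with an outer equilibrium form two nonempty closed sets covering $I$. They must intersect, and the equilibrium has to jump.

*Proof of (b).* By (E3) there is one field $\phi$. The difference of two equilibria is annihilated by $A+3+\bar G$, where $\bar G$ is the average of
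$$G(v)=3v^2-2\kappa v-3$$
between the two fields. The Hessian is $A+3+G(\phi)$. It suffices to show that these operators are positive.

We have $G\ge-3-\kappa^2/3>-4$ and $G(\sqrt3)>0$. Choose $\sqrt2<c_1<c_2<\sqrt3$ with $G>0$ on $[c_1,\infty)$. Choose $z_*$ so that $4-2|\psi|>3+\kappa^2/3$ for $z\le z_*$. The positive supersolution $\min(z,z_*)^2$ shows that
$$A+3\ge(4-2|\psi|)\,\mathbf 1_{z<z_*}.$$
So we only need $\phi\ge c_1$ for $z_*\le z\le z_h$.

Take $\alpha=c_2v$ with $v=z/(z+z_2)$. Then
$$\frac{A\alpha+\alpha^3}{\alpha}=-v+(c_2^2-2)v^2+(1-v)\big[r^4(1-2v)+f\psi\big]\le-v\Big[3-c_2^2-z_2\big(z_*^{-1}+\max|\partial_z\Phi|\big)\Big].$$
For small $z_2$ this is negative, and $\alpha\ge c_1$ for $z\ge z_*$, uniformly in $z_*\le z_h\le1/(\pi T_1)$. Since $A\phi+\phi^3\ge0$, the inequality (2.7) gives $\phi\ge\alpha$ whenever $m>c_2/z_2$. ∎

Both parts apply at the couplings of [8]. Part (a) also applies to all three anomaly profiles of [12]. The absence of a first order region, reported there for some profiles, therefore cannot persist arbitrarily close to the massless point.

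### 3.2 Reduction at weak anomaly

From now on we assume (H), restrict to $T\ge T_1$, and put $\kappa=\epsilon\gamma(z)$ with $\gamma$ fixed. Let $e_0\simeq c_0r^3$ be the positive normalized zero mode at $T_0$, and define
$$z_0=\frac1{\pi T_0},\qquad b=\langle e_0^2,e_0^2\rangle,\qquad g=\langle\kappa e_0,e_0^2\rangle\propto\epsilon .$$

At $\epsilon=0$, $T=T_0$ and zero masses, the only equilibrium is zero. By (E1), all equilibria at nearby parameters are small. Write $\eta_i=t_ie_0+\eta_i^\perp$. Since $A$ is coercive on the complement of $e_0$, the implicit function theorem eliminates $\eta^\perp$. This leaves an analytic function of the $t_i$ whose minimizers are the equilibria.

Assign weight 1 to $t_i$ and $\epsilon$, weight 2 to $T-T_0$, and weight 3 to $m_i$. The symmetry $(t,\epsilon,m)\to-(t,\epsilon,m)$ allows only even total weights. At zero masses there is no term linear in $t$, and the quadratic term is independent of $\epsilon$ and vanishes at $T_0$. Green's identity at $T_0$ gives
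$$\langle Ar,e_0\rangle=\lim_{r\to0}r^{-3}(e_0-re_0')=-2c_0 .$$
Dropping terms independent of $t$, the reduced function is therefore
$$\sum_i\Big[\tfrac12\lambda'(T_0)(T-T_0)t_i^2+\tfrac b4t_i^4-2c_0z_0m_it_i\Big]-g\,t_ut_dt_s+(\text{weight}\ge6).$$

We introduce scaled variables,
$$t_i=\frac gb\,x_i,\qquad a=\frac{b\lambda'(T_0)}{g^2}(T-T_0),\qquad h_i=\frac{2c_0z_0b^2}{g^3}\,m_i. \tag{3.1}$$
In units of $g^4/b^3$ the reduced function becomes $F_\epsilon=F_0+O(\epsilon^2)$, analytically on bounded sets, with
$$F_0=\sum_i\big(\tfrac12ax_i^2+\tfrac14x_i^4-h_ix_i\big)-x_ux_dx_s. \tag{3.2}$$
For bounded $a$ and $h_i$, the quartic term keeps the minimizers bounded. For $2+1$ flavors we write $\mathbf x=(x,x,y)$ and $(h_u,h_d,h_s)=(h,h,k)$.

This reduction is local. The next lemma shows that no first order transition occurs outside its range.

**Lemma 2.** *There is a box $|a|\le a_1$, $h\le h_1$, $k\le k_1$, independent of small $\epsilon$, outside which the equilibrium is unique. There it is analytic in $T$ if $m_l>0$.*

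*Proof.* We have $3\kappa^2\le C\epsilon^2$, and we verify (2.8) in three cases.

For $T>T_0$, take $\bar\phi=0$. By (H), $\lambda(T)>C\epsilon^2$ when $a>a_1$ and $a_1$ is large.

For $T<T_0$, take $\bar\phi_l=0$ and $\bar\phi_s=\phi_0$, where $\phi_0>0$ is the massless equilibrium at $\epsilon=0$. This pair solves (2.3) for every $\epsilon$. Since $A+\phi_0^2\ge0$, the operator $A+3\phi_0^2$ is strictly positive, uniformly on compact subsets of $[T_1,T_0)$. Near $T_0$ we have $\phi_0\simeq\sqrt{|\lambda|/b}\,e_0$, and the lowest eigenvalue is $2|\lambda|(1+o(1))$. So (2.8) holds for $a<-a_1$.

For $|a|\le a_1$, take an equilibrium at $(h,k)=(h_1,0)$ or $(0,k_1)$. The lowest eigenvalue of $A+3\bar\phi_s^2$ is
$$\frac{g^2}{b}\big(a+3y^2+o(1)\big).$$
The stationarity conditions of $F_0$ are $x(a+x^2-y)=h$ and $y(a+y^2)=k+x^2$. They force $y\to\infty$ when $h$ or $k$ tends to infinity. Thus (2.8) holds for large $h_1$ and $k_1$, and Lemma 1 covers all larger masses. ∎

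### 3.3 The critical line in closed form

We first solve the problem for $F_0$. Put $\rho=x^2$ and $\theta=h/x$. The stationarity conditions become
$$\theta=a+\rho-y,\qquad k=y(a+y^2)-\rho. \tag{3.3}$$
Eliminating $a$ gives $\theta=(k+\rho)/y-y^2-y+\rho$. For $\rho,k\ge0$ with $\rho+k>0$, this has exactly one root $y>0$ for every real $\theta$. So $y$ and $a$ are analytic functions of $(\rho,\theta,k)$. With
$$S=a+3y^2=(k+\rho)/y+2y^2>0,$$
their derivatives are
$$y_\rho=\frac{1+y}{S+y},\quad y_\theta=\frac{-y}{S+y},\quad a_\rho=\frac{1-S}{S+y},\quad a_\theta=\frac{S}{S+y}. \tag{3.4}$$

At fixed masses all solutions with $x,y>0$ lie on the single curve $\theta=h/\sqrt\rho$. Along it,
$$\frac{da}{d\rho}=\frac{a_\theta}{2\rho}\,(2\rho\Omega-\theta),\qquad\Omega=\frac{a_\rho}{a_\theta}=\frac1S-1 .$$
We have $\partial_yS<4y$ and $2\rho\le2y(S-2y^2)\le S^2/(4y)$. These give
$$2\rho\,\Omega_\theta<\frac y{S+y}<1 .$$
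Hence $2\rho\Omega-\theta$ vanishes at exactly one value $\theta=2\rho W(\rho,k)$, where $W$ is analytic also at $\rho=0$. It follows that
$$\operatorname{sign}\frac{da}{d\rho}=\operatorname{sign}(h_{\rm sp}-h),\qquad h_{\rm sp}(\rho,k)=2\rho^{3/2}W(\rho,k). \tag{3.5}$$
The condensate is multivalued in $T$ exactly when $h<\sup_\rho h_{\rm sp}$.

**Stationary points of $h_{\rm sp}$.** These are the points where $a'=a''=0$ along a solution curve. Use $x$ as the curve parameter, and let $\mathbf n=(1,1,p)$ be the tangent. Let $\mathsf H$ be the Hessian of $F_0$, and put $\mathbf w=F_0'''(\mathbf n,\mathbf n,\cdot)$. Differentiating $\nabla F_0=0$ three times gives
$$\mathsf H\mathbf n=0,\qquad\mathbf w\cdot\mathbf n=0,\qquad(\mathbf n\cdot\mathbf x)\,a'''=-6\sum_in_i^4+3\,\mathbf w\cdot\mathsf H^{-1}\mathbf w. \tag{3.6}$$
The first two conditions read
$$a+3x^2-y=xp,\qquad Sp=2x,\qquad2x+yp^3=p. \tag{3.7}$$
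Thus $p>0$. With $q=p^2$, the last two equations give $S=1-qy$ and $x=pS/2$. The first becomes $4(3y^2+y-S)=qS(3S-2)$, that is,
$$3(4-q^3)y^2+4(1+q+q^2)y-(4+q)=0 .$$
This polynomial is negative at $y=0$ and equals $12/q^2+4/q$ at $y=1/q$. So it has exactly one root with $y>0$ and $S>0$. Inserting this root in (3.3), we obtain
$$\boxed{\begin{aligned}y&=\frac{4+q}{2(1+q+q^2)+\sqrt{q^4-4q^3+12q^2+20q+52}},\qquad S=1-qy,\\[3pt] h&=\tfrac14\,q^{5/2}yS^2,\qquad k=y(S-2y^2)-\tfrac14\,qS^2,\qquad a=S-3y^2 .\end{aligned}} \tag{3.8}$$

**Nondegeneracy.** Suppose $k\ge0$ and $q>0$. The arithmetic-geometric mean inequality gives
$$yS\ge2y^3+\frac{(1-S)S^2}{4y}\ge yS\sqrt{2(1-S)} .$$
Hence $\frac12\le S<1$. Also $2y^2\le S$, and $y\ge qS/4$ implies $q\le2$. The quantity $\nu=3S-2$ lies in $[-\frac12,1)$, and $\nu^2-S=(9S-4)(S-1)\le0$.

One finds $\mathbf w=\nu(p,p,-2)$. The vector $(p,p,-2)$ is an eigenvector of $\mathsf H$ with eigenvalue $S(2+q)/2$. Then (3.6) gives
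$$(2x+py)\,a'''=-\frac{6N}{S},\qquad N=S(2+q^2)-2\nu^2>0. \tag{3.9}$$

**Monotonicity.** Along (3.8), put $d\tau=p\,dx-dy$. Differentiating the stationarity conditions, and contracting $d(\mathsf H\mathbf n)=0$ with $\mathbf n$, gives
$$dh=x(d\tau+da),\qquad dk=-S\,d\tau+y\,da,\qquad(2+q)\,da=-2\nu\,d\tau. \tag{3.10}$$
The last two equations of (3.7) then give
$$2\Big(1+\frac{q\nu}{2+q}\Big)d\tau+2\nu\,dy=\frac S2\,dq,\qquad2\,d\tau+(2+q^2)\,dy=\frac\nu2\,dq .$$
Eliminating $dy$,
$$\frac{d\tau}{dq}=\frac{(2+q)N}{4\big[(2+q)(2+q^2)-\nu(4-q^3)\big]}>0 .$$
The limit at $q=0$ is $5y/(2+12y)$, which is also positive. With the bounds on $S$, $y$ and $\nu$, (3.10) yields
$$\frac{dh}{d\tau}=x\Big(1-\frac{2\nu}{2+q}\Big)>0,\qquad\frac{dk}{d\tau}=-S-\frac{2y\nu}{2+q}<0 .$$
So $k\ge0$ holds precisely on an interval $0\le q\le q_*$, on which $h$ increases and $k$ decreases.

The sign of $da/dq$ is that of $-\nu$. Now $\nu=0$ forces $y=1/3$ and $q=1$, where $d\nu/dq=-2/3$. Thus $a$ has a single stationary point, which is a nondegenerate minimum. The distinguished points of the curve are as follows.

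| point | $q$ | $h$ | $k$ | $a$ |
|---|---|---|---|---|
| tricritical | $0$ | $0$ | $(11+\sqrt{13})/54$ | $(\sqrt{13}-1)/6$ |
| flavor symmetric | $1$ | $1/27$ | $1/27$ | $1/3$ |
| $m_s=0$ | $q_*\approx1.404$ | $\approx0.05946$ | $0$ | $\approx0.3377$ |

Finally, write $\partial_\rho h_{\rm sp}=\sqrt\rho\,Z$ with $Z=3W+2\rho W_\rho$. At $\rho=0$ we have $k=y^2+y^3$ and $W=1/(y+3y^2)-1$. There $W_k<0$, and $W$ vanishes only at the tricritical value of $k$. Consequently, the zero set of $Z$ is exactly the arc $0\le q\le q_*$, and
$$Z_\rho<0,\qquad W_k<0\qquad\text{on this closed arc.} \tag{3.11}$$
For $q>0$ these inequalities follow from (3.9) and $dh/dk<0$. At $q=0$, the first follows from $Z_k<0$, $dk/dq<0$ and $d\rho/dq=1/4$.

### 3.4 The complete phase diagram

**Theorem 2.** *Assume (H), and let $\kappa=\epsilon\gamma$ with $\epsilon>0$ sufficiently small. There are a mass $m_t>0$ and a function $m_l^c(m_s)$, decreasing strictly to zero on $[0,m_t]$, such that the following holds for all $m_l,m_s\ge0$ and $T\ge T_1$.*

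1. *If $m_s<m_t$ and $m_l<m_l^c(m_s)$, there is exactly one first order transition.*
2. *If $m_l=m_l^c(m_s)>0$, the equilibrium is analytic except at one temperature $T_c$. There the condensates deviate from their critical values as $|T-T_c|^{1/3}$.*
3. *At all other masses the equilibrium is unique and continuous in $T$. It is analytic if $m_l>0$. If $m_l=0$, the light condensate goes continuously to zero above $T_0$.*
4. *In the variables (3.1), the critical line and its temperature are given by (3.8) up to $O(\epsilon^2)$. Near its end, $m_l^c\propto(m_t-m_s)^{5/2}$.*
5. *Along the line, $T_c$ has exactly one stationary point. It is a minimum and lies exactly at $m_l=m_s$, where $dm_s/dm_l=-2$.*

*Proof.* By Lemma 2, we need only look for jumps and critical points of $F_\epsilon$ in the box. We may take $a_1\ge2$.

*The corner.* At $h=k=0$, the inequality $|x_ux_dx_s|\le\frac13\sum|x_i|^3$ identifies the minimizers of $F_0$. They are $x=y=0$ for $a\ge2/9$, and $x=y=(1+\sqrt{1-4a})/2$ for $a\le2/9$. Both are nondegenerate, and their free energies cross transversally. So there is exactly one first order transition for $h+k\le h_0$, if $h_0$ and $\epsilon$ are small.

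*The rest of the box.* Here $y$ and $\rho+k$ are bounded away from zero at the minimizers. The function $F_\epsilon$ is invariant under $(x,h)\to(-x,-h)$. This has two consequences. First, its part odd in $x$ is $-2xh(1+O(\epsilon^2))$, so minimizers have $x>0$ when $h>0$. Second, its stationarity conditions take the form (3.3), with $O(\epsilon^2)$ corrections analytic in $(\rho,y,a)$, including at $\rho=0$.

Consider the compact set
$$0\le\rho\le\rho_1,\qquad|\theta|\le\theta_1,\qquad0\le k\le k_1,\qquad\rho+k\ge\rho_0 .$$
Choose $\rho_1$ large, then $\theta_1$ large, then $\rho_0$ small. The set then contains all minimizers, and each curve $\theta=h/\sqrt\rho$ enters it at $a>a_1$ and leaves it at $a<-a_1$. For $h=0$ the curve consists of the leg $\rho=0$, $\theta\ge0$, followed by the leg $\theta=0$.

On this set, $a$, $\Omega$, $W$, $Z$ and $E=\partial F_\epsilon/\partial a$ are analytic $O(\epsilon^2)$ perturbations of their values for $F_0$. At $\epsilon=0$ we have $E=\rho+y^2/2$, so $E_\rho>0>E_\theta$ by (3.4). These inequalities, together with $a_\theta>0$, $2\rho\Omega_\theta<1$ and (3.11), are strict on compact sets. They therefore persist for small $\epsilon$, and so does (3.5).

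It follows that there is a number $k_t$ with the following properties. For $k<k_t$, the function $h_{\rm sp}(\cdot,k)$ has a single stationary point $\rho_c(k)$, which is a nondegenerate maximum with value $h_c(k)$. For $k\ge k_t$, it is negative at all $\rho>0$. Moreover,
$$h_c'(k)=2\rho_c^{3/2}W_k<0,$$
and $\rho_c$ vanishes linearly at $k_t$. This defines the critical line and proves statement 4.

*Below the line.* If $h<h_c(k)$, then by (3.5) $a$ decreases along the curve, increases on one interval, and decreases again. At $\epsilon=0$, an increase requires $S<1$ and hence $|a|<1$, so the loop lies inside the box. Along the curve $dF_\epsilon=E\,da$, and $E$ is strictly increasing. Therefore the middle branch lies above both outer branches. The free energy difference of the outer branches is strictly monotone in $a$ and changes sign across the loop. This proves statement 1.

*On and above the line.* If $h=h_c(k)>0$, then $a$ is strictly decreasing, with a single point where $a'=a''=0$ and $a'''<0$. The condensates are analytic in $(x,y)$ and the parameters, and are proportional to $x$ and $y$ at leading order. This proves statement 2.

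In the remaining cases $a$ is strictly decreasing, and $a'<0$ if $h>0$. This gives uniqueness and analyticity, and continuity follows from (E1). For $m_l=0$ and $m_s\ge m_t$, the inequality (2.6) excludes $\phi_l\equiv0$ at $T\le T_0$. At high $T$, (E1) makes $\phi_s$ small, so that $A-\kappa\phi_s>0$ and $\phi_l\equiv0$. This proves statement 3.

*The symmetric point.* The single nondegenerate minimum of $a$ along the line persists for small $\epsilon$. It remains to locate it. At the point $h=k$ of the line, $\mathbf x$ is flavor symmetric by (E3). The Hessian has a one-dimensional kernel, so $\mathbf n=(1,1,1)$. The vector $\mathbf w$ is permutation invariant and orthogonal to $\mathbf n$, and therefore vanishes.

Differentiate $\nabla F_\epsilon=0$ and $\mathsf H\mathbf n=0$ along the line, and contract with $\mathbf n$. The terms in $d\mathbf x$ and $d\mathbf n$ drop out. By flavor symmetry, what remains is two homogeneous linear equations for $da$ and $2dh+dk$. At $\epsilon=0$ they are $da=2dh+dk$ and $da=0$, so they are independent for small $\epsilon$. Hence $da=0$ and $2dh+dk=0$ exactly, which proves statement 5. ∎

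### 3.5 Comparison with numerical phase diagrams

The background enters the leading-order diagram only through two scales. They are the critical mass and the temperature shift at the symmetric point,
$$m_c=\frac{g^3}{54\,c_0z_0b^2},\qquad T_c^{(3)}-T_0=\frac{g^2}{3b\,\lambda'(T_0)}, \tag{3.12}$$
with relative corrections of order $\epsilon^2$. Both are determined by the zero mode of a linear equation. Halving the overlap $g$ shrinks the first order region eightfold along each axis, which suggests why a scan can miss it.

Ratios contain no free parameter. For the model (2.2), Refs. [8, 9] report:

- $T_0=151.5$ MeV;
- $m_c=36.87$ MeV and $T_c^{(3)}=188.8$ MeV;
- $m_t=290$ MeV, at $T_t=205.3$ MeV;
- $m_l^c(0)=59$ MeV, at $T_c(0)=189.3$ MeV.

| ratio | Eq. (3.8) | Refs. [8, 9] |
|---|---|---|
| $m_l^c(0)/m_c$ | $1.605$ | $1.60$ |
| $m_t/m_c$ | $(11+\sqrt{13})/2=7.30$ | $7.87$ |
| $(T_c(0)-T_0)/(T_c^{(3)}-T_0)$ | $1.013$ | $1.013$ |
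| $(T_t-T_0)/(T_c^{(3)}-T_0)$ | $(\sqrt{13}-1)/2=1.30$ | $1.44$ |

These ratios agree within about 10%, although $\kappa^2=81/32$ is not small. Near the tricritical point, the $5/2$ power amplifies the discrepancy. At $m_s=200$ MeV and the same $m_c$, Eq. (3.8) gives $m_l^c\approx1.25$ MeV, compared with $1.9$ MeV in [8]. This comparison is a check on the formulas and plays no part in the proofs.

## 4 Conclusion and discussion

We have derived the chiral phase diagram of a class of soft-wall models directly from the bulk equations. Whenever the massless model breaks chiral symmetry, a nonzero determinant interaction gives a first order region. At the couplings of Li and Huang, we have proved both the first order transition at small masses and the crossover at large equal masses.

For weak anomaly the classification covers all values of $m_l$ and $m_s$. There is one first order region, bounded by one critical line, and the limiting shape of that line is the algebraic curve (3.8). The dilaton, bulk mass and anomaly profiles only set the scales (3.12). In this regime the turning of $T_c$ observed in [8] is forced by flavor symmetry. Every point of the line with $m_l>0$ is the same kind of mean-field $Z(2)$ end point, in agreement with the exponents found in [9].

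The threshold on $\epsilon$ in Theorem 2 is not explicit, and we have not shown that $\kappa^2=81/32$ lies below it. At that coupling only Theorem 1 is proved. All results concern the classical bulk theory with a real diagonal scalar and a single-trace quartic term. They do not cover back-reaction [11] or a dynamical anomaly field [13].
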